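# A short proof of the Ley–Nguyen convergence theorem for degenerate Hamilton–Jacobi–Bellman equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ley and Nguyen proved large-time convergence for a class of degenerate parabolic Hamilton–Jacobi–Bellman equations on the torus. We prove their three convergence theorems (convex, nonconvex, and with a barrier in place of ellipticity) by one argument. It consists of a standard linearization, an elementary lemma at the points where the diffusion vanishes, and one maximization over a compact set. As a by-product, we remove all ellipticity assumptions when the Hamiltonians are strictly convex everywhere.

## 1. The theorem

Consider, on $\mathbb T^N\times(0,\infty)$,
$$
u_t+F(x,Du,D^2u)=0,\qquad F(x,p,X)=\sup_{\theta\in\Theta}\{-\operatorname{tr}(A_\theta(x)X)+H_\theta(x,p)\}. \tag{1}
$$
Solutions, subsolutions and supersolutions are continuous and understood in the viscosity sense. Functions and sets on $\mathbb T^N$ are identified with their periodic lifts to $\mathbb R^N$. We assume throughout:

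**(A1)** $A_\theta=\sigma_\theta\sigma_\theta^T$. Uniformly in $\theta$, the matrix $\sigma_\theta$ is bounded and Lipschitz, and $H_\theta$ is bounded and Lipschitz on each set $\mathbb T^N\times\{|p|\le R\}$.

**(A2)** $u\in C(\mathbb T^N\times[0,\infty))$ solves (1), and $(c,v_0)$ solves the ergodic problem $F(x,Dv_0,D^2v_0)=c$ on $\mathbb T^N$. The functions $v_0$ and $u(\cdot,t)$, $t\ge0$, are $L$-Lipschitz.

Ley and Nguyen [LN] assume that the solutions of $\varepsilon v_\varepsilon+F(x,Dv_\varepsilon,D^2v_\varepsilon)=0$ are equi-Lipschitz. This gives $(c,v_0)$ as a subsequential limit of $(-\varepsilon v_\varepsilon(0),\,v_\varepsilon-v_\varepsilon(0))$, so their standing assumptions imply ours.

Let
$$\Sigma=\{x: A_\theta(x)=0\text{ for all }\theta\}.$$
This closed set may be empty, in which case $\operatorname{dist}(x,\Sigma)=\infty$. Let $\Lambda$ be a common Lipschitz constant of the functions $H_\theta(x,\cdot)$ on $\{|p|\le L\}$, and put
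$$
\mathcal P\phi=\phi_t+\inf_\theta\{-\operatorname{tr}(A_\theta D^2\phi)\}-\Lambda|D\phi|.
$$

There are two alternative hypotheses on the Hamiltonians.

**(H1)** Every $H_\theta(x,\cdot)$ is convex, and at every $x\in\Sigma$,
$$
\inf_\theta\{\lambda H_\theta(x,p)+(1-\lambda)H_\theta(x,q)-H_\theta(x,\lambda p+(1-\lambda)q)\}>0
\quad\text{for } p\ne q,\ 0<\lambda<1. \tag{2}
$$

**(H2)** There are $\mu_0>1$ and a compact, possibly empty, set $K\subset\Sigma$ such that $H_\theta\ge c$ on $K\times\mathbb R^N$ and
$$
\inf_\theta\{H_\theta(x,\mu p)-\mu H_\theta(x,p)\}\ge(1-\mu)c\quad\text{for all }x,\ p\text{ and }1<\mu<\mu_0,
$$
with strict inequality when $x\in\Sigma\setminus K$ and $p\neq0$.

There are also two alternative hypotheses on the diffusion.

**(D1)** For each $\delta>0$ there is $\nu>0$ such that $A_\theta(x)\ge\nu I$ for all $\theta$ whenever $\operatorname{dist}(x,\Sigma)>\delta$.

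**(D2)** For each $\delta>0$ there are a bounded open set $O\supset[0,1]^N$ and $\psi\in C^2(\mathbb R^N)$ such that $\psi\le0$ in $O$, $\psi\ge0$ outside $O$, and $\mathcal P\psi(x)>0$ whenever $x\in O$ and $\operatorname{dist}(x,\Sigma)>\delta$.

**Theorem 1 (Ley–Nguyen).** *Assume (H1) or (H2), and (D1) or (D2). Then $u(\cdot,t)+ct$ converges uniformly, as $t\to\infty$, to a solution of the ergodic problem.*

This comprises Theorems 2.1, 2.2 and 2.5 of [LN], in the numbering of the June 2013 arXiv version. There the coefficient of $|D\psi|$ in (D2) is called "some $C>0$". Their proof takes it to be the constant of their linearized inequality, which is an admissible value of our $\Lambda$. Section 4.2 shows that an arbitrary $C>0$ would not suffice.

## 2. Earlier work and what is new

For first-order equations, convergence is due to Namah–Roquejoffre [NR], Fathi [F], Barles–Souganidis [BS1] and Davini–Siconolfi [DS]. Barles, Ishii and Mitake [BIM] simplified the PDE proof. The uniformly parabolic case is due to Barles–Souganidis [BS2]. Cagnetti, Gomes, Mitake and Tran [CGMT] treat arbitrary degeneracy by the nonlinear adjoint method, for a linear diffusion and a smooth uniformly convex Hamiltonian. Their theorem does not contain Theorem 1. To my knowledge, the only previous proof of Theorem 1 is the one in [LN, §§4–6].

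We keep the aim of [BS1], which is to prove that the limits of $u$ are monotone in time. We use the functional of [BIM], and the division of [LN] into $\Sigma$ and its complement. Three changes remove most of the work.

1. **We maximize over all limit solutions at once.** This immediately produces a maximum in space and in both time variables. The obstacle problem and the Lyapunov analysis of [LN, Lemmas 4.1–4.4] are not needed. The strong maximum principle of [D], used in Lemma 4.5, and the relaxed limits and second extraction of §6 are each replaced by a choice of test function.

2. **On $\Sigma$ we use only the definition of a viscosity solution.** A quadratic penalization with weights $n$ and $n^2$ makes all second-order terms $O(1/n)$. This replaces the key Lemma 4.6 of [LN], which needs matrix inequalities, a smoothed cone, two successive limits and a case distinction.

3. **We prove that the limits are nonincreasing, rather than nondecreasing.** In this direction the hypotheses on $\Sigma$ in (H1) and (H2), including the set $K$, reduce to the single implication (3) below. The separate nonconvex proof of [LN, §5] disappears. Implication (3) is a variant of the first-order condition (A6)$_-$ of [BIM], which they trace to Ichihara and Ishii. They also use a refinement of their conditions to cover [NR].

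Section 3 contains the whole proof. Section 4 contains two complements that the proof does not use.

Besides the stability of viscosity solutions under locally uniform limits, we quote only the following result.

**Theorem on sums** [CIL, Theorems 3.2 and 8.3]. *Let $f_0,\dots,f_k$ be continuous and let $\chi$ be a convex quadratic polynomial. At a local maximum of $\sum_i f_i(x_i)-\chi(x_0,\dots,x_k)$ there are $(D_{x_i}\chi,X_i)\in\overline J^{2,+}f_i(x_i)$ with $\operatorname{diag}(X_0,\dots,X_k)\le 2D^2\chi$.*

*If the $f_i$ also depend on a common time variable, the same holds with closed parabolic superjets $(a_i,D_{x_i}\chi,X_i)$ and $\sum_i a_i=0$. This requires that, locally, the first component of the parabolic superjets of each $f_i$ be bounded above when the other two are bounded.*

Here the parameter $\varepsilon$ of [CIL] is chosen so that $\varepsilon(D^2\chi)^2\le D^2\chi$. In our application the last requirement follows from the equation.

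## 3. Proof of Theorem 1

### 3.1. Normalization

Replacing $H_\theta$ by $H_\theta-c$ and $u$ by $u+ct$, we assume $c=0$. Put $H=\sup_\theta H_\theta$. Fix $\lambda\in(0,1)$, with $\lambda>1/\mu_0$ under (H2), and set
$$
\eta=1-\lambda,\qquad v=v_0\ \text{ under (H1)},\qquad v=0\ \text{ under (H2)}.
$$
Under (H2), the choice $\mu=1/\lambda$ gives $H_\theta(x,\lambda p)\le\lambda H_\theta(x,p)$. Hence $\lambda w$ is a subsolution whenever $w$ is, and $H_\theta(x,0)\le0$. So $v$ is a stationary subsolution in both cases.

For $x\in\Sigma$ and $p,q\in\mathbb R^N$, with $q=0$ under (H2), we have
$$
H(x,p)<0\ \text{ and }\ H(x,q)\le0\quad\Longrightarrow\quad H(x,\lambda p+\eta q)<\lambda H(x,p). \tag{3}
$$
If $p=q$, this holds because $H(x,p)<0$. Suppose $p\ne q$. Under (H1), condition (2) makes $H(x,\cdot)$ strictly convex, which gives (3). Under (H2), the inequality $H(x,p)<0$ forces $x\notin K$, and the strict inequality in (H2) gives (3).

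### 3.2. Linearization

**Lemma 1.** *Let $w_1$ be a subsolution and $w_0$ a supersolution of (1) on an open time interval, both $L$-Lipschitz in $x$. Then both $U=w_1-w_0$ and $U=\lambda w_1+\eta v-w_0$ satisfy $\mathcal PU\le0$ in the viscosity sense.*

*Proof.* Under (H2), $\lambda w_1+\eta v$ is itself a subsolution. It therefore suffices to treat $U=\sum_{i=1}^k\lambda_iw_i-w_0$, where the sum is a convex combination of $L$-Lipschitz subsolutions, and either $k=1$ or the $H_\theta$ are convex in $p$.

Let $U-\phi$ have a strict local maximum at $(\bar x,\bar t)$. The function
$$
\sum_{i\ge1}\lambda_iw_i(x_i,t)-(w_0+\phi)(x_0,t)-\frac n2\sum_{i\ge1}\lambda_i|x_i-x_0|^2
$$
has local maxima with $(x_i,t)\to(\bar x,\bar t)$ as $n\to\infty$. The theorem on sums gives $(a_i,p_i,X_i)$ in the closed superjet of $w_i$ for $i\ge1$, and $(a_0,p_0,X_0)$ in the closed subjet of $w_0$, such that
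$$
p_i=n(x_i-x_0)\ \ (i\ge1),\qquad \sum_{i\ge1}\lambda_ia_i=a_0+\phi_t,\qquad \sum_{i\ge1}\lambda_ip_i=p_0+D\phi,
$$
$$
\sum_{i\ge1}\lambda_iX_i\xi_i\cdot\xi_i-(X_0+D^2\phi)\xi_0\cdot\xi_0\le2n\sum_{i\ge1}\lambda_i|\xi_i-\xi_0|^2\quad\text{for all }\xi_i\in\mathbb R^N.
$$
All $|p_i|$ are at most $L$, so $|x_i-x_0|\le L/n$. Take for $\xi_i$ the $j$-th column of $\sigma_\theta(x_i)$ and sum over $j$. Uniformly in $\theta$, this gives
$$
\sum_{i\ge1}\lambda_i\operatorname{tr}(A_\theta(x_i)X_i)\le\operatorname{tr}\big(A_\theta(x_0)(X_0+D^2\phi)\big)+O(1/n).
$$
By convexity, or because $k=1$,
$$
\sum_{i\ge1}\lambda_iH_\theta(x_i,p_i)\ge H_\theta\Big(x_0,\sum_{i\ge1}\lambda_ip_i\Big)-O(1/n)\ge H_\theta(x_0,p_0)-\Lambda|D\phi|-O(1/n).
$$
The weighted sum of the subsolution inequalities now yields, for every $\theta$,
$$
\big[a_0-\operatorname{tr}(A_\theta(x_0)X_0)+H_\theta(x_0,p_0)\big]+\mathcal P\phi(x_0,t)\le O(1/n).
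$$
The supremum of the bracket over $\theta$ is nonnegative, since $w_0$ is a supersolution. Letting $n\to\infty$ gives $\mathcal P\phi(\bar x,\bar t)\le0$. ∎

We use two standard consequences of $\mathcal PU\le0$.

**(a)** *The function $t\mapsto\max_xU(x,t)$ is nonincreasing.*

Indeed, $\phi=\varepsilon/(T-t)$ satisfies $\mathcal P\phi>0$. So the maximum of $U-\phi$ on $\mathbb T^N\times[t_0,T)$ is attained at time $t_0$, and we let $\varepsilon\to0$. For $U=w_1-w_0$ this is the comparison principle.

**(b)** *Let $Z$ be the set where $U$ attains its supremum, and let $\psi\in C^2$. If $\psi|_Z$ has a local minimum at $z$, then $\mathcal P\psi(z)\le0$.*

After adding $|\cdot-z|^4$ to $\psi$, the point $z$ is its only minimizer on $Z\cap B$, for a small closed ball $B$ centred at $z$. Maximizers $z_\varepsilon$ of $U-\varepsilon\psi$ on $B$ satisfy $\psi(z_\varepsilon)\le\psi(z)$ and $U(z_\varepsilon)\to\max U$ as $\varepsilon\to0$. Hence $z_\varepsilon\to z$. For small $\varepsilon$ we have $\varepsilon\mathcal P\psi(z_\varepsilon)=\mathcal P(\varepsilon\psi)(z_\varepsilon)\le0$, and (b) follows.

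### 3.3. There is no maximum on $\Sigma$

For a solution $w$ of (1) on $\mathbb T^N\times\mathbb R$ that is $L$-Lipschitz in $x$, define
$$
\Phi_w(x,t,s)=\lambda w(x,t)+\eta v(x)-w(x,s)-\eta(t-s).
$$

**Lemma 2.** *If $\Phi_w$ has a local maximum at $(x_0,t_0,s_0)$, then $x_0\notin\Sigma$.*

*Proof.* Suppose $x_0\in\Sigma$. On a small compact neighbourhood of $(x_0,x_0,x_0,t_0,s_0)$, let $(x,y,z,t,s)$ maximize
$$
\lambda w(x,t)+\eta v(z)-w(y,s)-\eta(t-s)-n^2d^2-nr^2,
$$
where $d^2=|x-y|^2+|z-y|^2$ and $r=|(y,t,s)-(x_0,t_0,s_0)|$.

The maximum is at least $\Phi_w(x_0,t_0,s_0)$. The sum of the first four terms is at most $\Phi_w(y,t,s)+Ld\le\Phi_w(x_0,t_0,s_0)+Ld$. Hence $n^2d^2+nr^2\le Ld$, and
$$
d\le Ln^{-2},\qquad r\le Ln^{-3/2}.
$$
In particular, the maximizer is interior for large $n$, and the gradient of $nr^2$ tends to $0$. The vectors
$$p_n=2n^2(x-y)/\lambda,\qquad q_n=2n^2(z-y)/\eta$$
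are bounded. Under (H2) we have $v=0$, so $z=y$ and $q_n=0$.

Now vary $(x,t)$, $z$ and $(y,s)$ separately. This gives test functions touching $w$ and $v$ from above, and $w$ from below. Their Hessians are $O(n^2)$. Since $\sigma_\theta(x_0)=0$ and $\sigma_\theta$ is Lipschitz, $A_\theta=O(n^{-3})$ at $x$, $y$ and $z$, uniformly in $\theta$. All second-order terms are therefore $O(1/n)$, and the three viscosity inequalities read
$$
\frac\eta\lambda+H(x,p_n)\le o(1),\qquad H(z,q_n)\le o(1),\qquad \eta+H\big(y,\lambda p_n+\eta q_n+o(1)\big)\ge o(1).
$$
Along a subsequence $(p_n,q_n)\to(p,q)$, and we obtain
$$
H(x_0,q)\le0,\qquad \lambda H(x_0,p)\le-\eta\le H(x_0,\lambda p+\eta q).
$$
This contradicts (3). ∎

### 3.4. Convergence

**Step 1: the limit solutions.** Comparison with $v_0$ shows that $u$ is bounded. Comparison also gives
$$\|u(\cdot,t+h)-u(\cdot,t)\|_\infty\le\|u(\cdot,h)-u(\cdot,0)\|_\infty,$$
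so $u$ is uniformly continuous.

Let $\mathcal W$ be the set of locally uniform limits on $\mathbb T^N\times\mathbb R$ of sequences $u(\cdot,\cdot+t_n)$ with $t_n\to\infty$. It is invariant under time shifts. By Arzelà–Ascoli, it is nonempty and compact for locally uniform convergence. Its elements solve (1) and are $L$-Lipschitz in $x$. Put $M=\|u\|_\infty+\|v\|_\infty$.

**Step 2: the maximization.** Let
$$
m=\max\{\Phi_w(x,h,0):\ w\in\mathcal W,\ x\in\mathbb T^N,\ h\ge0\}.
$$
Because of the term $-\eta h$, the maximizers $(w,x,h)$ form a nonempty compact set. Let $E$ be its projection on $\mathbb T^N$. We claim that
$$
m\le\eta M. \tag{4}
$$

Suppose instead that $\kappa=m-\eta M>0$. Then every maximizer satisfies
$$
w(x,h)-w(x,0)\ge\kappa, \tag{5}
$$
and in particular $h>0$. By shift invariance, $\Phi_w(x,t,s)\le m$ whenever $w\in\mathcal W$ and $t\ge s$. So every maximizer gives a local maximum $(x,h,0)$ of $\Phi_w$. Lemma 2 shows that $E\cap\Sigma=\emptyset$.

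Given a maximizer $(w,x_0,h)$, put
$$
U(x,t)=\Phi_w(x,t+h,t),\qquad Z=\{U=m\}\subset\mathbb R^N\times\mathbb R.
$$
Then $U\le m$, and $\mathcal PU\le0$ by Lemma 1. Moreover $(x_0,0)\in Z$, and $Z\subset E\times\mathbb R$ by shift invariance. We now contradict (b).

*Under (D2).* Take $\psi$ and $O$ for some $\delta<\operatorname{dist}(E,\Sigma)$. The periodic set $E$ meets $[0,1]^N$, where $\psi\le0$, while $\psi\ge0$ outside the bounded set $O$. So $\psi|_E$ attains its minimum at some $x_0\in O$. Choose a maximizer with this $x_0$. Then (b) gives $\mathcal P\psi(x_0)\le0$, contrary to (D2).

*Under (D1).* We use Hopf's classical barrier. Take any maximizer. There is a point $x_*$ with $(x_*,0)\notin Z$. Otherwise (5) would hold for all $x$, and comparison would give $w(\cdot,jh)\ge w(\cdot,0)+j\kappa$ for all $j\in\mathbb N$, although $w$ is bounded.

Let $\rho(x,t)=|x-x_*|^2+kt^2$. Since $Z$ is closed, we can take $k>0$ so large that $\rho(x_*,t)>\rho(x_0,0)$ whenever $(x_*,t)\in Z$. Then $\rho|_Z$ attains its minimum $\bar\rho$ at a point $(\bar x,\bar t)$ with $\bar x\ne x_*$. Since $\bar x\notin\Sigma$, there is $\nu>0$ with $A_\theta(\bar x)\ge\nu I$ for all $\theta$. For every $\gamma>0$, the restriction to $Z$ of $\psi=\rho-\gamma(\rho-\bar\rho)^2$ has a local minimum at $(\bar x,\bar t)$. At that point
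$$
\mathcal P\psi\ge\mathcal P\rho+8\gamma\nu|\bar x-x_*|^2,
$$
which is positive for large $\gamma$. This contradicts (b), and (4) is proved.

**Step 3: conclusion.** By (4),
$$w(x,h)-w(x,0)\le\eta(2M+h)\qquad\text{for all }w\in\mathcal W,\ x\in\mathbb T^N,\ h\ge0.$$
Let $\lambda\to1$, so that $\eta\to0$. By shift invariance, every $w\in\mathcal W$ is nonincreasing in time.

Fix $w\in\mathcal W$. Being also bounded and equi-Lipschitz, $w(\cdot,t)$ converges uniformly to a function $u_\infty$ as $t\to\infty$. Since $\mathcal W$ is closed and shift invariant, it contains the time-independent function $u_\infty$. Thus $u_\infty$ is a stationary solution, and $u(\cdot,t_n)\to u_\infty$ for some $t_n\to\infty$. By comparison, $\|u(\cdot,t)-u_\infty\|_\infty$ is nonincreasing, so it tends to $0$. This proves Theorem 1. ∎

## 4. Two complements

### 4.1. Strict convexity everywhere makes ellipticity unnecessary

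The same maximization gives the following result, which to my knowledge is new. For Lipschitz solutions, it extends the scalar theorem of [CGMT] to controlled diffusions and to nonsmooth, merely strictly convex Hamiltonians.

**Theorem 2.** *If (2) holds at every $x\in\mathbb T^N$, the conclusion of Theorem 1 holds without (D1) or (D2).*

The penalization below is modelled on the semiconcavity estimates of [IL]. The use of slightly different diffusion matrices comes from continuous dependence estimates such as those of [JK].

*Proof.* Hypothesis (H1) holds, and only (4) needs a new proof. Suppose $m>\eta M$. For $k,\varepsilon\in(0,1)$, maximize
$$
\lambda w(x,t)+\eta v(z)-w(y,s)-\eta(t-s)-\frac{|x-z|^2}{2\varepsilon}-\frac{|\lambda x+\eta z-y|^2}{2k^2\varepsilon}
$$
over $w\in\mathcal W$, $x,y,z\in\mathbb R^N$ and $t\ge s$. We may take $s=0$ and $y\in[0,1]^N$, so the maximum is attained. It is at least $m$, so $x-y$ and $z-y$ tend to $0$ with $\varepsilon$. If $t=s$, the value is at most $\eta M+o(1)$. Hence $t>s$ for small $\varepsilon$.

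Apply the theorem on sums in the variables $(x,t)$, $z$, $(y,s)$, and keep the spatial blocks of the matrices. We obtain vectors $p$, $q$ and $p_0=\lambda p+\eta q$ of norm at most $L$, and matrices $X_0,X_1,X_2$, such that
$$
x-z=\varepsilon\lambda\eta(p-q),\qquad \lambda x+\eta z-y=k^2\varepsilon p_0,
$$
$$
\eta/\lambda+F(x,p,X_1)\le0,\qquad F(z,q,X_2)\le0,\qquad \eta+F(y,p_0,X_0)\ge0,
$$
and, for all $\xi_i\in\mathbb R^N$,
$$
\lambda X_1\xi_1\cdot\xi_1+\eta X_2\xi_2\cdot\xi_2-X_0\xi_0\cdot\xi_0\le\frac2\varepsilon|\xi_1-\xi_2|^2+\frac2{k^2\varepsilon}|\lambda\xi_1+\eta\xi_2-\xi_0|^2.
$$
Put $d=|p-q|\le2L$, and let $C$ denote constants independent of $k$ and $\varepsilon$. Then $|x-y|+|z-y|\le C\varepsilon(d+k^2)$.

Choose $\theta$ attaining the supremum in $F(y,p_0,X_0)$ to within $\varepsilon^2$. Let $a=1+\eta k\varepsilon$ and $b=1-\lambda k\varepsilon$. Take for $\xi_1,\xi_2,\xi_0$ corresponding columns of $a\sigma_\theta(x)$, $b\sigma_\theta(z)$, $\sigma_\theta(y)$. Since $a-b=k\varepsilon$ and $\lambda a+\eta b=1$,
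$$
|\xi_1-\xi_2|\le C\varepsilon(d+k),\qquad |\lambda\xi_1+\eta\xi_2-\xi_0|\le C\varepsilon(d+k^2).
$$
Summing over the columns and using the three viscosity inequalities gives
$$
a^2\big(\eta+\lambda H_\theta(x,p)\big)+b^2\eta H_\theta(z,q)-\eta-H_\theta(y,p_0)\le C\varepsilon(k^2+d^2/k^2)+\varepsilon^2.
$$
Replace $x$ and $z$ by $y$, expand $a^2$ and $b^2$, and use $|H_\theta(y,p)-H_\theta(y,q)|\le Cd$. With
$$G=\lambda H_\theta(y,p)+\eta H_\theta(y,q)-H_\theta(y,p_0)\ge0,$$
we obtain
$$
G/\varepsilon+2\eta^2k\le C(k^2+d/k^2+\varepsilon).
$$
Fix $k$ and let $\varepsilon\to0$. Then $G\to0$. The infimum in (2) is continuous in $(x,p,q)$ and positive for $p\ne q$, so $d\to0$ by compactness. Therefore $2\eta^2k\le Ck^2$, which is false for small $k$. ∎

### 4.2. The constant in (D2) cannot be arbitrary

We show that Theorem 1 fails if $\Lambda$ in (D2) is replaced by an unspecified $C>0$.

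Take $N=4$, with coordinates centred at the centre of the unit cube. Put
$$B=\{|x|<1/4\},\qquad V=(-x_2,x_1,0,0),\qquad W=(0,0,-x_4,x_3).$$
Let $f\not\equiv0$ be a smooth function of $(x_1^2+x_2^2,\,x_3^2+x_4^2)$ with compact support $S\subset B\cap\{V\ne0\}$. Choose smooth $\zeta,g\ge0$ on $\mathbb T^4$ with $\{\zeta>0\}=B$, $\zeta=1$ on $S$, and $\{g=0\}=S$. Define
$$
A=\zeta\,(VV^T+gI),\qquad H(x,p)=\zeta\,\big(W+(x_1,x_2,0,0)\big)\cdot p+g|p|^2.
$$
The matrix $A$ is smooth and nonnegative, so it has a Lipschitz square root. We have $\Sigma=\mathbb T^4\setminus B$, and (H1) holds. The zero function solves the discounted problems and the ergodic problem with $c=0$.

On $S$, equation (1) reads $u_t+W\cdot Du=(V\cdot D)^2u$. Hence
$$u(x,t)=f(x)(x_3\cos t+x_4\sin t)$$
is a smooth solution on the torus, and it does not converge.

Let $C=\min_S|V|^2$ and $O=(-0.6,0.6)^4$. Let $\psi$ be $-e^{\gamma|x|^2}$ times a nonnegative cutoff that equals $1$ on $B$ and is supported in the unit cube. In $B=O\setminus\Sigma$,
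$$
-\operatorname{tr}(AD^2\psi)-C|D\psi|=2\gamma e^{\gamma|x|^2}\big(\operatorname{tr}A-C|x|+2\gamma\zeta g|x|^2\big).
$$
In $B$, the factor $\zeta g|x|^2$ vanishes only on $S\cup\{0\}$, where $\operatorname{tr}A>C|x|$. By compactness, the expression is positive on $\{|x|\le1/4-\delta\}$ for large $\gamma$. So the barriers exist for every $\delta$ with this $C$, although convergence fails.
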